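# A short proof of the circle-type Weyl theorem in hyperbolic 3-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao proved that a complete planar surface of curvature at least −1 that is conformal to a circle domain bounds a convex set in $\mathbb H^3$ whose ideal boundary consists of round discs and points. We derive this theorem, in full generality, from the classical existence and rigidity theorems for closed convex surfaces. The proof uses one fixed point argument, one smoothing and one limit.

## 1. Introduction

We use the Klein model: $\mathbb H^3$ is the open unit ball of $\mathbb R^3$, and hyperbolic convexity is Euclidean convexity. A *body* is a compact convex subset of $\mathbb H^3$ with nonempty interior.

Let $X\subset\mathbb H^3$ be closed and convex, and put $\partial_\infty X=\overline X\cap\mathbb S^2$. If $\dim X=3$, then $\partial X$ is the boundary of $X$ with its intrinsic metric. If $\dim X\le2$, then $\partial X$ is the double of $X$ along its boundary in a plane containing it; for $\dim X\le 1$ this is $X$ itself. Different components are at infinite distance. In all cases $\partial X$ is complete and has a natural proper map $p\mapsto\bar p$ to $\mathbb H^3$.

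A *circle domain* is a domain in the sphere whose complementary components are round discs or points. A *planar* CBB(−1) *surface* is a complete noncompact Alexandrov surface of curvature at least −1 that is homeomorphic to a domain in the sphere. It carries Reshetnyak's conformal structure.

**Theorem 1** (Zhao [Z1, Theorem 1.1]). *Let $S$ be a planar* CBB(−1) *surface that is conformally equivalent to a circle domain. Then $S$ is isometric to $\partial X$ for a closed convex set $X\subset\mathbb H^3$ of dimension at least two such that every component of $\partial_\infty X$ is a round disc or a point.*

### Previous work

Luo and Wu [LW] posed the problem and proved Theorem 1 for constant curvature −1, using a realization theorem of Schlenker. By He and Schramm [HS], the conformal hypothesis holds when $S$ has countably many ends. In that case the realization is also unique [LLR, Z2]. A proof of Koebe's conjecture, which would remove the hypothesis altogether, is announced in [O]. We use none of these results.

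To my knowledge, [Z1] contains the only earlier proof of Theorem 1. It has three stages, each ending in a limit.

1. Compact surfaces are realized as convex caps with several planar boundary curves. This uses the noncompact rigidity theorem of [LLR], existence and uniqueness of Ricci flow from Alexandrov surfaces, Schlenker's theorem on hyperbolic 3-manifolds with convex boundary, and Smith theory.
2. Surfaces with finitely many funnel ends are treated by an exhaustion with shortest boundary curves, Koebe uniformization and an equicontinuity theorem.
3. The general case uses the Ntalampekos–Rajala exhaustion theorem, Laplacian comparison on Alexandrov spaces, Marot's curvature criterion and a second equicontinuity theorem.

### What is new

The theorem is Zhao's. The contribution here is a proof that dispenses with the outside theorems just listed and needs one equicontinuity estimate. It rests on two observations.

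* **Several planar boundary curves follow from one** (§3). Close all holes but one with convex lids. The classical doubling trick then produces a lid for the remaining hole. At a Schauder fixed point of this operation, all the lids are plane faces of a single body.
* **The domain need not be exhausted** (§4). Extend the conformal factor by $+\infty$ outside the circle domain and take an inf-convolution. This fills in all but finitely many holes, preserves the curvature bound, and keeps the original conformal coordinate.

The remaining ideas have known sources. Proposition 3 is a smooth case of [Z1, Theorem 3.2], with a different proof; treating one hole at a time recalls Koebe's iteration method. The plan of §5 and the area bound (2) are due to Luo and Wu. Weighting holes by their diameters is Schramm's idea [Sc], and leaving one hole unweighted appears in [Z1]. Everything needed from these sources is proved below.

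## 2. Background

We use the following classical results.

**(A)** Every CBB(−1) sphere is isometric to $\partial K$ for a compact convex set $K\subset\mathbb H^3$ of dimension 2 or 3 [Al, Ch. XII]. Gluing CBB(−1) surfaces along boundary circles by arclength gives a CBB(−1) surface [Al, Pe].

**(P)** Every isometry between the boundaries of two bodies extends to an isometry of $\mathbb H^3$ (Pogorelov [Po], Milka [Mi]).

**(R)** Let $d$ be a CBB(−1) metric on a domain $\Omega\subset\widehat{\mathbb C}$ that induces the standard conformal structure. Let $ds$ and $\Delta$ be the round line element and Laplacian. Then $d(x,y)=\inf_\gamma\int_\gamma e^u\,ds$ over rectifiable paths in $\Omega$ from $x$ to $y$. The area measure $\mu$ has density $e^{2u}$, which is locally in $L^p$ for some $p>1$, and
$$\Delta u\le 1+e^{2u}\tag{1}$$
in distributions. Here $u$ is locally the sum of a superharmonic function and a continuous one. So $u$ is lower semicontinuous and is everywhere the limit of its means over small discs. See [Re, §7] and [AB].

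**(V)** On a CBB(−1) surface, $\mu\{a<d(p,\cdot)<b\}\le2\pi(\cosh b-\cosh a)$. The measure $\mu$ is locally doubling, and $\mu(B(p,t))\sim\pi t^2$ as $t\to0$ for almost every $p$ [BGP].

We also use three standard tools.

* *Schauder's theorem* [GD]: a continuous map from a nonempty convex subset of a normed space into a compact subset of that set has a fixed point.
* *Kato's inequality* [BP]: if $\psi,b\in L^1_{\rm loc}$ and $\Delta\psi\ge b$, then $\Delta\psi^+\ge b\,\mathbf 1_{\{\psi\ge0\}}$.
* Nearest-point projection onto a closed convex subset of $\mathbb H^3$ has pointwise Lipschitz constant at most $1/\cosh s$ at distance $s$ from the set [EM].

Finally, we need a version of Alexandrov's convergence lemma that allows noncompact and flat limits.

**Lemma 2.** *Let bodies $K_n$ converge to $K$ in the Euclidean Hausdorff metric, and put $X=K\cap\mathbb H^3$. Let $(Z,d)$ be a separable metric space with a base point $o$. Suppose that maps $f_n:Z\to\partial K_n$ satisfy $f_n(o)=0$ and*
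$$d_{\partial K_n}(f_n(x),f_n(y))\to d(x,y)\quad\text{for all }x,y\in Z.$$
*Then a subsequence converges pointwise to $\bar F$, where $F:Z\to\partial X$ preserves distances.*

*Proof.* After passing to a subsequence, we assign to each hyperbolically bounded sequence $p_n\in\partial K_n$ a limit $p\in\partial X$ with $p_n\to\bar p$. We do this so that $d_{\partial K_n}(p_n,q_n)\to d_{\partial X}(p,q)$ for any two such sequences. A diagonal argument on a countable dense subset of $Z$, and completeness of $\partial X$, then give the lemma.

*Case $\dim K=3$.* Take the ordinary limit. Let $\Theta$ be the Euclidean homothety of ratio $1+\varepsilon$ about an interior point of $K$. For large $n$, $\Theta(\partial K)$ misses $K_n$ and $\Theta(\partial K_n)$ misses $K$.

Given a path in $\partial X$ from $p$ to $q$, apply $\Theta$ to it. Prolong it by the segments from $p_n$ to $\Theta p_n$ to $\Theta p$, and likewise at the other end. The new path misses $\operatorname{int}K_n$, so it projects to a path in $\partial K_n$ that is no longer. Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\limsup d_{\partial K_n}(p_n,q_n)\le d_{\partial X}(p,q)$. Paths of bounded length starting at $p_n$ stay in a fixed compact subset of $\mathbb H^3$. So the same argument, with $K$ and $K_n$ exchanged, gives the lower bound.

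*Case $\dim K\le2$.* Rotate so that $K$ lies in the horizontal plane through $0$, and let $K_n'$ be the vertical projection of $K_n$ to that plane. Then $\partial K_n$ consists of a concave upper graph, a convex lower graph, and vertical segments over the boundary curve $\beta_n$ of $K_n'$. All heights tend to $0$.

Label $p_n$ "upper" if it lies on the upper graph and "lower" otherwise. Pass to a subsequence with constant label, and let $p$ be its limit on the corresponding copy of $X$.

A concave or convex graph of height $o(1)$ over a segment has the length of that segment up to $o(1)$, uniformly in compact subsets of $\mathbb H^3$. So for equal labels the distance tends to $d_{\mathbb H}(\bar p,\bar q)$. For opposite labels every connecting path passes over $\beta_n$, and the distance has the same limit as
$$\min_{z\in\beta_n}\big(d_{\mathbb H}(p_n,z)+d_{\mathbb H}(z,q_n)\big).$$
The curves $\beta_n$ converge to the boundary of $K$ in its plane. In both cases the limit is therefore the distance in the double. ∎

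## 3. Convex caps from a fixed point

**Proposition 3.** *Let $\Sigma$ be a compact connected smooth Riemannian surface of genus zero and curvature $>-1$. Suppose that its boundary circles $C_1,\dots,C_m$ have disjoint collars isometric to the flat cylinders $C_i\times[0,\eta]$. Then there are a body $K$ and a 1-Lipschitz embedding $f:\Sigma\to\partial K$, locally isometric on the interior, such that:*

1. *$\partial K\setminus f(\operatorname{int}\Sigma)$ consists of disjoint plane faces $E_i$ bounded by the curves $f(C_i)$;*
2. *the hyperbolic orthogonal projection of $K$ to the plane of $E_i$ is $E_i$.*

*Proof.* A doubled plane convex set has curvature −1 on a dense open subset. Hence:

$(*)$ If a small disc of $\Sigma$ embeds isometrically in $\partial W$, with $W$ compact and convex, then $\dim W=3$.

For $m=0$ the proposition follows from (A) and $(*)$. Let $m\ge1$, and fix an orientation and a base point $c_i$ on each $C_i$.

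**Lids.** Let $\mathcal C$ be the space of compact convex subsets of $\mathbb R^2$ having $0$ as an interior point, with the Hausdorff metric. Support functions identify $\mathcal C$ with a convex subset of $C(\mathbb S^1)$.

Each $Q\in\mathcal C$ has a unique dilate $tQ$ in the Klein disc whose hyperbolic perimeter is the length of $C_i$. Glue this dilate to $C_i$ by arclength, counterclockwise, matching $c_i$ with its boundary point on the positive $x$-axis. We call it a *lid*. The lid and its boundary parametrization depend continuously on $Q$.

Thus $\mathbf Q\in\mathcal C^m$ defines a sphere $M(\mathbf Q)$, made of $\Sigma$ and $m$ lids. Let $M_i(\mathbf Q)$ be the disc obtained by omitting the $i$-th lid, and let $N_i(\mathbf Q)$ be its double. Parametrize each lid as the cone from $0$ over its boundary. The spaces $N_i(\mathbf Q)$ then become metrics on one fixed sphere, with uniformly bounded diameters.

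Their distances depend continuously on $\mathbf Q$. To see this, cut a shortest path into a bounded number of pieces shorter than $\eta$. Each piece meets at most one lid. Between its first and last visits it stays in that lid and its collar. Collapsing the collar onto the rim does not increase length, so this part can be replaced by a chord of the lid. Distances are therefore computed by paths in the two copies of $\Sigma$ together with a bounded number of chords. Chord lengths converge uniformly when $\mathbf Q$ converges, which proves the claim.

**The map $T$.** By (A) and $(*)$, $N_i(\mathbf Q)$ is the boundary of a body $W$. By (P), this realization is unique, and the involution of the double extends to an isometry $\sigma\neq\mathrm{id}$ of $\mathbb H^3$. Since $\sigma$ fixes the Jordan curve $C_i$ pointwise, it is the reflection in a plane $P$.

The convex disc $E=W\cap P$ is bounded by $C_i$. It contains the projection of every $x\in W$ to $P$, because that projection is the midpoint of $x$ and $\sigma x$. One half of $W$ is therefore a body $K_i(\mathbf Q)$ that projects onto its face $E$ and whose boundary is $M_i(\mathbf Q)$ with $E$ glued in.

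Place $E$ isometrically in the Klein disc, with its centroid at $0$, with $c_i$ on the positive $x$-axis, and with $C_i$ counterclockwise. The centroid is the normalization of $\int_E x\,dA$ in the hyperboloid model; it is an interior point and depends continuously on $E$. Call the placed disc $T_i(\mathbf Q)$. This defines
$$T=(T_1,\dots,T_m):\mathcal C^m\to\mathcal C^m.$$

**The image of $T$ is relatively compact in $\mathcal C^m$.** Take any sequence $\mathbf Q^k$. Choose isometries $\varphi_k:N_i(\mathbf Q^k)\to\partial W_k$ that send a fixed interior point of $\Sigma$ to $0$. The diameters are bounded. So along a subsequence the bodies $W_k$ converge to a compact convex set $W\subset\mathbb H^3$, the symmetry planes $P_k$ converge to a plane $P$, and the curves $\varphi_k|_{C_i}$ converge uniformly.

A small disc about the chosen point has the same distances in every $N_i(\mathbf Q^k)$. By Lemma 2 and $(*)$, $W$ is a body. Its symmetry plane $P$ meets its interior, so $W_k\cap P_k$ converges to the nondegenerate disc $W\cap P$. Hence a subsequence of $T_i(\mathbf Q^k)$ converges in $\mathcal C$.

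**$T$ is continuous.** Suppose in addition that $\mathbf Q^k\to\mathbf Q$. By Lemma 2, a subsequence of $\varphi_k$ converges to a distance-preserving map $N_i(\mathbf Q)\to\partial W$. This map is onto, by invariance of domain. So it is the realization that defines $T_i(\mathbf Q)$, and the limit found above is $T_i(\mathbf Q)$. This applies to every subsequence, which proves continuity.

**Conclusion.** Schauder's theorem gives $\mathbf Q$ with $T(\mathbf Q)=\mathbf Q$. For each $i$ we then have an isometry $M(\mathbf Q)\to\partial K_i(\mathbf Q)$ that sends the $i$-th lid to a plane face onto which the body projects. By (P), these $m$ isometries differ by isometries of $\mathbb H^3$. Any one of them therefore has this property for all $i$ at once. Restrict it to $\Sigma$. ∎

We record two estimates for this body. Put
$$\rho(x)=\sqrt{1-|x|^2}=1/\cosh d_{\mathbb H}(0,x).$$
The Euclidean line element is at most $\rho$ times the hyperbolic one. Let $\delta_i$ be the Euclidean diameter of $E_i$, and let $dA$ denote hyperbolic area. Then, in every position of $K$,
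$$\int_{\partial K}\rho^2\,dA\le16\pi,\tag{2}$$
$$\sum_i\delta_i^2\le16.\tag{3}$$

For (2), project onto $\partial K$ the sphere about $0$ of a large hyperbolic radius $R$. At a point at distance $s$ from $K$, the projection multiplies lengths by at most $1/\cosh s$. It multiplies $\rho$ by at most $e^s$, since $\log\rho$ is 1-Lipschitz. Now $e^s/\cosh s\le2$, and the integral of $\rho^2$ over the sphere is $4\pi\tanh^2R$. This gives (2).

For (3), let $x\in E_i$ and $y\in E_j$ be a closest pair, where $i\ne j$. By property 2, each point is the projection of the other to the plane of its own face. So $[x,y]\subset K$ is a common perpendicular of the two planes, and the outer half-spaces of the two faces are disjoint. The outer half-spaces thus cut disjoint open caps from $\mathbb S^2$. The $i$-th cap has at least the area of its base disc, which is at least $\pi\delta_i^2/4$. This gives (3).

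## 4. Smooth approximation of the metric

Identify $S$ with $(\Omega,d)$, where $\Omega$ is a circle domain containing $\infty$. Take $u$ from (R), and set $u=+\infty$ outside $\Omega$. The next lemma is a weak form of the Ahlfors–Yau Schwarz lemma.

**Lemma 4.** *The function $u$ is lower semicontinuous on $\widehat{\mathbb C}$.*

*Proof.* We must show that $u(p)\to\infty$ as $p\to\partial\Omega$. Write $e^u\,ds=\lambda|dz|$ and $r=d(p,\cdot)$, and let $a(t)$ be the Euclidean area of $\{r<t\}$. Closed $d$-balls are compact. So, as $p\to\partial\Omega$, the ball $\{r\le1\}$ leaves every compact subset of $\Omega$, and $a(1)\to0$.

Fix $p$ near $\partial\Omega$. The function $r$ has a weak gradient with $|\nabla r|\le\lambda$. For $0<t<t+s<1$, apply the Sobolev inequality $4\pi\int\phi^2\le(\int|\nabla\phi|)^2$ to $\phi=\min\{1,(t+s-r)^+/s\}$. Cauchy–Schwarz and (V) give
$$4\pi a(t)\le\Big(\frac1s\int_{\{t<r<t+s\}}\lambda\Big)^2\le\frac{a(t+s)-a(t)}{s}\cdot\frac{2\pi(\cosh(t+s)-\cosh t)}{s}.$$
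Thus $(\log a)'\ge2/\sinh t$ almost everywhere. Since $a$ is increasing, $a(t)/\tanh^2(t/2)$ is nondecreasing.

For almost every $p$, Lebesgue differentiation and (V) give
$$a(t)=\int_{\{r<t\}}\lambda^{-2}\,d\mu\sim\pi t^2\lambda(p)^{-2}\qquad(t\to0).$$
Hence $\lambda(p)^2\ge4\pi\tanh^2(1/2)/a(1)$. For each constant $C$ we therefore have $u\ge C$ almost everywhere near $\partial\Omega$. Taking means gives this everywhere near $\partial\Omega$. ∎

Define the inf-convolutions
$$v_k(x)=\min_{y\in\widehat{\mathbb C}}\big(u(y)+k\operatorname{dist}(x,y)\big),$$
where dist is the round distance. They are Lipschitz and, by Lemma 4, increase pointwise to $u$.

List the complementary discs of $\Omega$ of positive radius as $D_1,D_2,\dots$; the list may be finite or empty. Put
$$\Sigma_n=\widehat{\mathbb C}\setminus\bigcup_{i\le n}\operatorname{int}D_i\ \supset\ \overline\Omega.$$

**Lemma 5.** *There are smooth functions $u_n$ on $\widehat{\mathbb C}$ with*
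$$\min(v_n,n)\le u_n\le u+1/n\tag{4}$$
*such that $(\Sigma_n,e^{u_n}ds)$ satisfies the hypotheses of Proposition 3.*

*Proof.* Call a lower semicontinuous function $v$ a *supersolution* if $\Delta\phi(x)\le1+e^{2\phi(x)}$ whenever a smooth function $\phi$ touches $v$ from below at $x$. This is the viscosity form of (1). The minimum of two supersolutions is clearly a supersolution.

*The function $u$ is a supersolution.* Suppose that $\phi$ touches $u$ from below at $x$ and violates the inequality. Then $x\in\Omega$, and for some $\varepsilon>0$ we have $\Delta\phi\ge1+e^{2(\phi+\varepsilon)}+\varepsilon$ on a small disc about $x$. By (1), the function $\psi=\phi+\varepsilon-u$ satisfies
$$\Delta\psi\ge b:=\Delta\phi-1-e^{2u},\qquad b\ge\varepsilon\ \text{ on }\{\psi\ge0\}.$$
By Kato's inequality, $\psi^+$ is subharmonic. It is at most $\varepsilon$, and its means at $x$ tend to $\varepsilon$. So $\psi=\varepsilon$ almost everywhere on the disc. Then $0=\Delta\psi\ge\varepsilon$, a contradiction.

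*Each $v_k$ is a supersolution.* Let $\phi$ touch $v_k$ from below at $x$, and write $v_k(x)=u(y)+kt$ with $t=\operatorname{dist}(x,y)$. Let $R$ be a rotation through the angle $t$ that takes $y$ to $x$. It moves no point farther than $t$, so $\phi\circ R-kt$ touches $u$ from below at $y$. Hence
$$\Delta\phi(x)\le1+e^{2(\phi(x)-kt)}\le1+e^{2\phi(x)}.$$

*Collars.* Choose a smooth function $h$ on $\widehat{\mathbb C}$ such that, near each $\partial D_i$ with $i\le n$, the metric $e^hds$ is a constant multiple of $|dz|/|z-z_i|$. Here $z_i$ is the centre of $D_i$, so this metric is a flat cylinder. After adding a large constant to $h$, we have $h\ge n$ and $\Delta h\le1+e^{2h}$.

On these circles $v_k$ increases to $+\infty$, uniformly by Dini's theorem. Choose $k\ge n$ with $v_k>h$ near them. Then $w=\min(v_k,h)$ is a continuous supersolution, it equals $h$ near these circles, and $\min(v_n,n)\le w\le u$.

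*Smoothing.* The function $w$ satisfies (1) in distributions. Indeed, on a small disc take a constant $c>\sup(1+e^{2w})$ and a smooth $q$ with $\Delta q=c$. For harmonic $H$, the function $w-q-H$ has no local minimum. So $w-q$ is superharmonic, that is, $\Delta w\le c$. Since the discs can be arbitrarily small and $w$ is continuous, (1) follows.

Let $w_\varepsilon$ be a rotation-invariant mollification of $w$; this operation commutes with $\Delta$. Let $\chi$ be a cutoff function that equals $1$ near the circles and is supported in the interior of $\{w=h\}$. Put
$$u_n=w_\varepsilon+\chi\,(h-w_\varepsilon)+\tfrac1{2n}.$$
As $\varepsilon\to0$, we have $w_\varepsilon\to w$ uniformly and $\chi(h-w_\varepsilon)\to0$ in $C^2$. So for small $\varepsilon$, (4) holds and
$$\Delta u_n\le1+e^{2w}+o(1)<1+e^{2u_n}.$$
This says that the curvature is $>-1$. Near the circles $u_n=h+\frac1{2n}$, which gives the flat collars. ∎

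## 5. Proof of Theorem 1

Apply Proposition 3 to $(\Sigma_n,e^{u_n}ds)$. We obtain maps $f_n:\Sigma_n\to\partial K_n$, which we normalize by $f_n(\infty)=0$. Pass to a subsequence with $K_n\to K$ in the Euclidean Hausdorff metric, and put $X=K\cap\mathbb H^3$.

### Step 1. The limit is an isometry

Let $x,y\in\Omega$ and $L_n=d_{\partial K_n}(f_n(x),f_n(y))$. By (4), $L_n\le e^{1/n}d(x,y)$. We claim that every subsequential limit $L$ of $L_n$ is at least $d(x,y)$.

Follow a shortest path from $f_n(x)$ to $f_n(y)$, stopping if it reaches $f_n(\partial\Sigma_n)$. Pull it back to a path $\gamma_n$ in $\Sigma_n$. By (4), these paths have bounded round length. After reparametrization, a subsequence converges uniformly to a path $\gamma$ starting at $x$.

Lower semicontinuity of length gives $\int_\gamma e^{\min(v_k,k)}ds\le L$ for every $k$. Hence $\int_\gamma e^u\,ds\le L$. Closed $d$-balls are compact, so $\gamma$ stays in $\Omega$. For large $n$, therefore, $\gamma_n$ was not stopped and ends at $y$. Thus $d(x,y)\le L$, as claimed.

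By Lemma 2, a subsequence of $f_n$ converges pointwise on $\Omega$ to $f=\bar F$, where $F:\Omega\to\partial X$ preserves distances. A surface does not embed in a line, so $\dim X\ge2$. The image $Y=F(\Omega)$ is open by invariance of domain and closed by completeness. Thus **$F$ is an isometry onto a component $Y$ of $\partial X$.**

### Step 2. The convergence is uniform on $\overline\Omega$

In this step, distances and diameters in the ball are Euclidean. We show that, for every $z_0\in\overline\Omega$ and $\varepsilon>0$, some neighbourhood $U$ of $z_0$ satisfies
$$\operatorname{diam}f_n(U\cap\Sigma_n)\le3\varepsilon\quad\text{for all large }n.\tag{5}$$
Together with pointwise convergence on $\Omega$, this gives uniform convergence on $\overline\Omega$ to a continuous extension of $f$.

For $z_0\in\Omega$, (5) follows from the upper bound in Step 1. So let $z_0\in\partial\Omega$, and let $B$ be the complementary component containing $z_0$. Write
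$$c_t=\{|z-z_0|=t\},\qquad\Gamma_n(t)=f_n(c_t\cap\Sigma_n).$$

*Some $\Gamma_n(t)$ is small.* Define $\lambda_n$ by $\lambda_n|dz|=(\rho\circ f_n)\,e^{u_n}ds$ on $\Sigma_n$, and by $\lambda_n=0$ elsewhere. Let $\delta_i=\operatorname{diam}f_n(\partial D_i)$. All sums below run over $i\le n$ with $D_i\ne B$.

Any two points of $c_t\cap\Sigma_n$ are joined by an arc of $c_t$ that avoids $\operatorname{int}B$. This arc crosses each other disc at most once. Therefore
$$\operatorname{diam}\Gamma_n(t)\le\int_{c_t}\lambda_n|dz|+\sum_{D_i\cap c_t\neq\emptyset}\delta_i.\tag{6}$$

Consider an annulus $A=\{r\le|z-z_0|\le2r\}$. Let $w_i$ be the length of the interval of $t\in[r,2r]$ for which $c_t$ meets $D_i$. Then $D_i\cap A$ contains a disc of diameter $w_i$, so $\sum w_i^2\le12r^2$. Average (6) over $[r,2r]$ and apply Cauchy–Schwarz. For some $t\in[r,2r]$ we get
$$(\operatorname{diam}\Gamma_n(t))^2\le(3\pi+12)\Big(\int_A\lambda_n^2+\sum_{D_i\cap A\ne\emptyset}\delta_i^2\Big).\tag{7}$$

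Only finitely many discs $D_i\ne B$ exceed a given positive diameter, and each has positive distance from $z_0$. Starting from any $r_1>0$, we can therefore choose $r_1>r_2>\cdots$, independently of $n$, so that the corresponding annuli are disjoint and no $D_i\ne B$ meets two of them.

By (2) and (3), the last factors in (7) for these annuli have sum at most $16\pi+16$. Hence, for all $N$ and $n$, there is $t\in[r_N,2r_1]$ with
$$\operatorname{diam}\Gamma_n(t)\le40/\sqrt N.\tag{8}$$

*A small $\Gamma_n(t)$ encloses a small set.* We use the two-piece property of convex surfaces. An open half-space $H$ meets $\partial K_n$ in a connected set. If $H$ meets one of the plane faces, it meets the rim of that face in a nonempty connected set. It follows that $H\cap f_n(\Sigma_n)$ is connected.

Consequently, if $z\in\Sigma_n$ lies inside $c_t$ and $a\in\Sigma_n$ lies outside, then
$$[f_n(z),f_n(a)]\cap\operatorname{conv}\Gamma_n(t)\ne\emptyset.\tag{9}$$
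Otherwise some $H$ would contain the segment and miss $\Gamma_n(t)$. Then $f_n^{-1}(H)$ would be a connected set containing $z$ and $a$ but missing $c_t$.

By Step 1 there are $a_1,a_2,a_3\in\Omega$ whose images under $f$ are not collinear. Choose $r_1$ so that these points lie outside $c_{2r_1}$.

There is $\delta\in(0,\varepsilon)$ with the following property. Suppose that $|p|\le1$, that $|q_j-f(a_j)|\le\delta$ for $j=1,2,3$, and that all three segments $[p,q_j]$ meet a set $G$ of diameter at most $\delta$. Then $p$ is within $\varepsilon$ of $G$. Indeed, if no such $\delta$ existed, a limit would give distinct points $p,g$ with $g\in[p,f(a_j)]$ for all $j$. The three points $f(a_j)$ would then be collinear.

Choose $N$ with $40/\sqrt N\le\delta$, and let $U=\{|z-z_0|<r_N\}$. For large $n$, take $t$ as in (8). By (9), the set $f_n(U\cap\Sigma_n)$ lies within $\varepsilon$ of $G=\operatorname{conv}\Gamma_n(t)$. This proves (5).

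### Step 3. The ideal boundary

We have $f(\partial\Omega)\subset\mathbb S^2$, because $F$ is a homeomorphism onto $Y$ and the map $Y\to\mathbb H^3$ is proper.

By Step 2, $f(\partial D_i)$ is a Hausdorff limit of closed convex plane curves. It is therefore a closed convex plane curve, a segment or a point. Since it lies in $\mathbb S^2$, it is a round circle or a point. The other components of $\partial\Omega$ are points. Thus **$f$ maps each component of $\partial\Omega$ onto a round circle or a point.**

Recall that a homeomorphism between domains of the sphere matches their ends, and hence their boundary components. If it extends continuously to the closure, it maps each boundary component onto the corresponding one.

*Case $\dim X=3$.* Let $\Pi$ be the projection to $\mathbb S^2$ along rays from a point $o\in\operatorname{int}X$, and put $V=\Pi(Y)$. The map $\Pi\circ f$ is continuous on $\overline\Omega$, equals $f$ on $\partial\Omega$, and restricts to a homeomorphism $\Omega\to V$. Hence $V$ is a circle domain.

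It remains to discard the other components of $\partial X$. Let $X'\supset X$ be the intersection of all supporting half-spaces of $X$ at points of $Y$. A ray from $o$ to a point of $V$ leaves $X'$ exactly where it meets $Y$.

Conversely, suppose that the ray from $o$ to $\xi\in\mathbb S^2$ leaves $X'$. Then it crosses a supporting plane at some $y\in Y$, say at the point $q\in\mathbb H^3$. The segment $[y,q]$ misses $\operatorname{int}X$. Projecting it towards $o$ gives a path in $\partial X$ from $y$ to a point of the ray. So $\xi\in V$.

It follows that $\partial X'=Y$ and $\partial_\infty X'=\mathbb S^2\setminus V$. Thus $X'$ is the required convex set.

*Case $\dim X=2$.* If $X$ is a whole plane, then $S\cong Y\cong\mathbb H^2$, and a half-space is the required set.

Otherwise the double $\partial X$ is connected, so $Y=\partial X$. Moreover $\partial_\infty X$ contains no circle, so $f$ is constant on each component of $\partial\Omega$. The double of $K$ is a sphere in which $\partial X$ is a domain with boundary $\partial_\infty X$. Each point of $\partial_\infty X$ has only one copy in this double, so $F$ extends continuously to $\overline\Omega$ along with $f$. Hence every component of $\partial_\infty X$ is a point, and $X$ is the required set. ∎
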